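\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\cF{\mathcal F}
\def\cS{\mathcal S}
\def\cJ{\mathcal J}
\def\cC{\mathcal C}
\def\epsilon{\varepsilon}

\begin{document}

\title[Solutions near Conical Singularities]
{A Parametrization of Solutions to Nonlinear Elliptic Equations near Conical Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonlinear elliptic systems with smooth coefficients near an isolated conical singular point or along a periodic end. We prove that the germs of solutions approaching the model at a power rate correspond one-to-one to the germs of decaying Jacobi fields. The correspondence preserves the leading term of every difference and expands every solution in a convergent series. No analyticity or arithmetic condition is assumed. The result applies to minimal submanifolds of any codimension with any regular tangent cone, and to the Yamabe equation with any background metric. We also show that the usual asymptotic series can diverge for an analytic equation.
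\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

This paper concerns elliptic systems of the form
\begin{equation}\label{eq-main}
\cF(u):=Lu+R(t,\theta,u,\nabla u,\nabla^2u)=0\quad\text{in }Z_T=(T,\infty)\times\Sigma .
\end{equation}
Here $\Sigma$ is a closed Riemannian manifold of dimension $d\ge1$, $u$ is a section of a Euclidean vector bundle over $\Sigma$ with a metric connection, and
\begin{equation}\label{eq-L}
L=\partial_{tt}+b\,\partial_t+q(t)-A .
\end{equation}
In \eqref{eq-L}, $b$ is a real constant, $q$ is a smooth periodic real function, and $A$ is a formally self-adjoint operator on $\Sigma$ that differs from $\nabla^*\nabla$ by terms of order at most one. With $t=-\ln|x|$ and $\theta=x/|x|$, many geometric equations take the form \eqref{eq-main} near an isolated singular point, and $u$ measures the deviation from a model solution. We ask which asymptotic behaviors can be prescribed, and whether all solutions can be listed by them.

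For the Liouville equation, Han and Hung \cite{HH} obtained the following answer.

\smallskip\noindent
{\bf Theorem A.} {\it Let $a_0>-2$ and $a_1\in\R$, and let $H$ be harmonic near $0\in\R^2$ with $H(0)=0$. Consider the formal solution of $\Delta U+e^U=0$ that starts with $a_0\ln|x|+a_1$ and takes its free coefficients from $H$. This series converges near $0$, and its sum is the only solution with this expansion.}
\smallskip

For the Yamabe equation, the leading term of a singular solution is a positive periodic solution $\xi$ of
\begin{equation}\label{eq-Fowler}
\xi''-\tfrac14(n-2)^2\xi+\tfrac14n(n-2)\xi^{\frac{n+2}{n-2}}=0,
\end{equation}
by Caffarelli, Gidas, and Spruck \cite{CGS}. Further terms were found in \cite{KMPS} and \cite{HLL}, and finitely many terms were prescribed in \cite{HL}. Han, Hung, and Wu \cite{HHW} then proved the following result.

\smallskip\noindent
{\bf Theorem B.} {\it Let $n\ge3$. The germs at $0\in\R^n$ of positive solutions of $\Delta U+\frac14n(n-2)U^{\frac{n+2}{n-2}}=0$ with $|x|^{\frac{n-2}2}U-\xi(-\ln|x|)\to0$ correspond one-to-one to the germs of harmonic functions vanishing at $0$. Each such solution is the sum of its asymptotic expansion.}
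\smallskip

Both theorems rest on majorant series. They use an analytic semilinear equation, the multiplication rule for spherical harmonics, and a special structure that excludes small divisors. For a minimal submanifold near a cone, none of this is available. In that setting, Caffarelli, Hardt, and Simon \cite{CHS} constructed singular solutions from partial Dirichlet data on a sphere around the vertex. Such data depend on the radius, and they do not tell to what order two solutions agree at the vertex. In the linear theory at a regular point, Bers \cite{Bers} constructed solutions with a prescribed leading term, and Agmon and Bers \cite{AB} proved an expansion theorem in the plane for nonanalytic coefficients.

Our purpose is to parametrize the solutions of \eqref{eq-main} in general. Denote by $z$ the variables $(u,\nabla u,\nabla^2u)$. We make two assumptions.
\begin{itemize}
\item[(H1)] For large $t$ and small $|z|$, $R$ is smooth and each of its derivatives is bounded. For some $\delta_0>0$, the functions $R(t,\theta,0)$ and $\partial_zR(t,\theta,0)$ and each of their derivatives are $O(e^{-\delta_0t})$.
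\item[(H2)] At every $z$, the second order part of the linearization of $R$ is $a^{ij}\nabla^2_{ij}$, with real scalars $a^{ij}$.
\end{itemize}
For a single equation, (H2) is automatic. The equation may be fully nonlinear.

Let $\cS$ be the set of germs at $t=\infty$ of smooth solutions of \eqref{eq-main} with $\sum_{j\le3}|\nabla^ju|=O(e^{-\gamma t})$ for some $\gamma>0$. Let $\cJ$ be the corresponding space for $Lh=0$. We call its elements {\it Jacobi fields}. In either set, $u_i\to u$ means that all of these solutions are defined on one $Z_T$ and that $e^{\gamma t}\sum_{j\le3}|\nabla^j(u_i-u)|\to0$ uniformly there, for some $\gamma>0$.

Separation of variables writes each $h\in\cJ$ as $\sum_\rho h_\rho$. Here $\rho$ runs through a discrete set of positive {\it rates}, and $h_\rho$ decays like $e^{-\rho t}$, up to a possible factor $t$. The {\it order} of $h\neq0$ is the least $\rho$ with $h_\rho\ne0$. We set $h_{\le\mu}=\sum_{\rho\le\mu}h_\rho$, and define $h_{<\mu}$ similarly. We can now state the main theorem.

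\begin{theorem}\label{thrm-main}
Assume {\rm(H1)} and {\rm(H2)}. Then $\cS$ is not empty, and for any $u_*\in\cS$ there is a bijection $\Psi:\cJ\to\cS$ with $\Psi(0)=u_*$ and the following properties.
\begin{itemize}
\item[(1)] If $h-h'$ has order $\rho$, then, for some $\rho'>\rho$,
$$\Psi(h)-\Psi(h')=h-h'+O(e^{-\rho't}).$$
\item[(2)] For each $h$ there are $T$ and $C$ such that, for all large $\mu$, $\Psi(h)$ and $\Psi(h_{\le\mu})$ are defined on $Z_T$ and
$$|\Psi(h)-\Psi(h_{\le\mu})|\le Ce^{-\mu(t-T)}\quad\text{in }Z_T.$$
\item[(3)] $\Psi$ and $\Psi^{-1}$ take convergent sequences to convergent sequences.
\end{itemize}
\end{theorem}

By (1), two solutions agree up to a given order exactly when their Jacobi fields do. By (2), every solution has an expansion
\begin{equation}\label{eq-series}
\Psi(h)=u_*+\sum_\rho\big(\Psi(h_{\le\rho})-\Psi(h_{<\rho})\big),
\end{equation}
which converges absolutely and uniformly for large $t$. The term with index $\rho$ depends only on $h_{\le\rho}$, and it equals $h_\rho$ up to terms of higher order.

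The first application is to minimal submanifolds. Let $\mathbf C\subset\R^n$ be the cone over a closed minimal submanifold $\Sigma$ of $\mathbb S^{n-1}$. We say that a submanifold is {\it asymptotic to $\mathbf C$} if near $0$ it is the graph of a normal field $U$ over $\mathbf C\setminus\{0\}$, with $\sum_{j\le3}|x|^j|\nabla^jU|=O(|x|^{1+\gamma})$ for some $\gamma>0$.

\begin{theorem}\label{thrm-minimal}
Let $g$ be a smooth metric near $0\in\R^n$ with $g_{ij}(0)=\delta_{ij}$. The germs of $g$-minimal submanifolds asymptotic to $\mathbf C$ correspond one-to-one to the germs of Jacobi fields $V$ on $\mathbf C$ with $|V|=O(|x|^{1+\gamma})$ for some $\gamma>0$. The correspondence has the properties {\rm(1)--(3)}, with $u=U/|x|$ and $h=V/|x|$.
\end{theorem}

In particular, the space of these germs, with all orders of contact among them, is independent of $g$. Suppose that $g$ is Euclidean and that every Jacobi field of $\Sigma$ is integrable. By Allard and Almgren \cite{AA}, a stationary integral varifold with the multiplicity one tangent cone $\mathbf C$ at $0$ is then asymptotic to $\mathbf C$. So Theorem \ref{thrm-minimal} lists all singularities with this tangent cone. Examples are the Simons cone \cite{AA} and the Lawson--Osserman cone in $\R^7$ \cite{DZ}. For nonintegrable cones there may also be solutions with logarithmic decay \cite{AS}, which we do not treat.

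The second application is to the Yamabe equation
\begin{equation}\label{eq-Yamabe}
\Delta_gU-\frac{n-2}{4(n-1)}\mathrm{Scal}_g\,U+\frac14n(n-2)U^{\frac{n+2}{n-2}}=0 .
\end{equation}

\begin{theorem}\label{thrm-Yamabe}
Let $n\ge3$, let $g$ be a smooth metric with normal coordinates $x$ at $0$, and let $\xi$ be a positive periodic solution of \eqref{eq-Fowler}. The germs of solutions of \eqref{eq-Yamabe} with
\begin{equation}\label{eq-asymptotic-Fowler}
|x|^{\frac{n-2}2}U=\xi(-\ln|x|)+O(|x|^\gamma)\quad\text{for some }\gamma>0
\end{equation}
correspond one-to-one to the germs of Euclidean harmonic functions vanishing at $0$. The correspondence has the properties {\rm(1)--(3)}, once harmonic functions are identified with Jacobi fields as in Section \ref{sec-applications}.
\end{theorem}

For $3\le n\le29$, every positive solution with a nonremovable isolated singularity satisfies \eqref{eq-asymptotic-Fowler} for some $\xi$, by \cite{Marques}, \cite{XZ}, and \cite{HJWXZ}. In these dimensions, Theorem \ref{thrm-Yamabe} therefore parametrizes all isolated singularities for every background metric.

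Unlike the series in Theorems A and B, the series \eqref{eq-series} is not ordered by pure powers of $|x|$. The next result shows that this cannot be avoided, even for an analytic, rotationally invariant equation in the plane. Consider the solutions of
\begin{equation}\label{eq-MEMS}
\Delta U=U^{-p},\qquad U=\Big(\frac{p+1}2|x|\Big)^{\frac2{p+1}}(1+u),\qquad u\in\cS,
\end{equation}
in a punctured disc. Refer to \cite{LZ} and the references there for expansions of such solutions.

\begin{theorem}\label{thrm-divergence}
For all $p$ in a residual subset of $(1,3)$, each $u\in\cS$ has an asymptotic expansion $\sum_iP_i(\theta)|x|^{\mu_i}$, and each $u\in\cS$ is a limit of solutions for which
$$\sup_i\,\max_\theta|P_i(\theta)|\,r^{\mu_i}=\infty\quad\text{for every }r>0.$$
\end{theorem}

Let us describe the proof of Theorem \ref{thrm-main}. Among the solutions that agree with $u$ up to a given order, the possible next terms form a finite dimensional affine space. To obtain free data, we must choose an origin in each of these spaces. Theorems A and B set the next free coefficient equal to zero, and this choice is the one that suffers from small divisors. We choose instead the barycenter of those next terms that are realized on a nearly maximal domain. Every actual solution then has data of at most exponential growth.

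For the converse, we must show that the domain does not shrink to nothing as infinitely many terms are prescribed. The key is Lemma \ref{lemma-convex}: the set of next terms realized on a given domain is convex, up to a loss of domain that is summable over all orders. It follows from Carleman estimates whose constants grow only polynomially with the weight. The use of convex weights, and of duality to solve equations, is classical \cite{Hormander}, \cite{KT}. The resulting map $\Psi$ depends on the norm that is used to measure domains.

Here is the plan of the paper. Section \ref{sec-linear} contains the linear estimates. In Section \ref{sec-approximate}, we correct approximate solutions and prove the convexity lemma. In Section \ref{sec-data}, we define the free data and prove Theorem \ref{thrm-main}. Theorems \ref{thrm-minimal} and \ref{thrm-Yamabe} are proved in Section \ref{sec-applications}, and Theorem \ref{thrm-divergence} in Section \ref{sec-divergence}.

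\section{Linear Equations}\label{sec-linear}

In this section, we invert $L$ and its perturbations in weighted spaces. We write $\|\cdot\|$ for the $L^2$ norm. Constants $C$ and $c$ are positive, and are independent of $T$ and of the index $N$ introduced below.

On the eigenspace of $A$ with eigenvalue $\lambda$, $L$ acts as $L_\lambda=\partial_{tt}+b\partial_t+q-\lambda$. A real number $\rho$ is a {\it rate} if $-\rho$ is the real part of a Floquet exponent of some $L_\lambda$. We denote by $E(\beta,\beta')$ the span of the products $y(t)\phi(\theta)$, where $A\phi=\lambda\phi$ and $y$ is a generalized Floquet solution of $L_\lambda y=0$ with rate in $(\beta,\beta')$.

For large $\lambda$, set $\Lambda=\lambda+b^2/4-q$. The function $y=\exp\int(r-b/2)$ solves $L_\lambda y=0$ if $r'+r^2=\Lambda$. For this equation, the interval $[\min\sqrt\Lambda,\max\sqrt\Lambda]$ is forward invariant and its negative is backward invariant. Hence each contains a periodic solution. We obtain solutions
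\begin{equation}\label{eq-Floquet}
y_\pm=e^{-\rho_\pm t}p_\pm(t),\qquad \rho_\pm=\frac b2\pm\sqrt\lambda+O(\lambda^{-1/2}),\qquad C^{-1}\le p_\pm\le C,
\end{equation}
with $p_\pm$ periodic and $y_-'/y_--y_+'/y_+\ge\sqrt\lambda$. By Weyl's law, the rates form a discrete set, and $[0,\tau]$ contains at most $C(1+\tau)^d$ of them.

\begin{lemma}\label{lemma-model}
Let $H_\beta=e^{-\beta t}L^2(\R\times\Sigma)$, where $\beta$ is not a rate. For $f\in H_\beta$, the equation $Lw=f$ has a unique solution $G_\beta f\in H_\beta$, and $G_\beta$ is bounded. For large $\beta$, its norm is at most $C(1+D^{-1})$, where $D$ is the distance from $\beta$ to the rates. If $\beta'>\beta$ is not a rate and $f\in H_\beta\cap H_{\beta'}$, then $G_\beta f-G_{\beta'}f\in E(\beta,\beta')$.
\end{lemma}

\begin{proof}
Solve each $L_\lambda$ by variation of parameters. Integrate from $+\infty$ for the rates below $\beta$ and from $-\infty$ for those above $\beta$. For large $\lambda$, by \eqref{eq-Floquet}, the kernel conjugated by $e^{\beta t}$ is at most $C\sum_\pm e^{-|\beta-\rho_\pm||t-t'|}$. For the finitely many other $\lambda$, it decays exponentially, and it is at most $Ce^{-|t-t'|}$ if $\beta$ is large. Young's inequality gives the bounds. No nonzero solution of $L_\lambda y=0$ lies in $e^{-\beta t}L^2(\R)$, which gives uniqueness. The kernels for $\beta$ and $\beta'$ differ only in the terms with rates in $(\beta,\beta')$.
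\end{proof}

Fix $\delta\in(0,1]$ such that $2\delta\le\delta_0$ and $(0,2\delta]$ contains no rate. Set $\tau_0=3\delta/2$. For $N\ge1$, choose $\tau_N$ with $0\le\tau_N-\tau_0-N\delta/4\le\delta/8$, at distance at least $cN^{-d}$ from the rates. Then
\begin{equation}\label{eq-tau}
\delta/8\le\tau_N-\tau_{N-1}\le3\delta/8,\qquad \|G_{\tau_N}\|\le C(N+1)^d.
\end{equation}
Set $E_N=E(\tau_{N-1},\tau_N)$ and $|w|_t=\|w\|_{L^2((t,t+1)\times\Sigma)}$. For $Y\in E_N$ and $t\ge T$, we have
\begin{equation}\label{eq-Y}
\begin{gathered}
ce^{-\tau_N(t-T)}|Y|_T\le|Y|_t\le Ce^{-\tau_{N-1}(t-T)}|Y|_T,\\
\|Y\|_{C^k([t,t+1]\times\Sigma)}\le C_ke^{CN}|Y|_t .
\end{gathered}
\end{equation}
For large $N$, the first line follows from \eqref{eq-Floquet} and the orthogonality of eigenspaces. For the other $N$, it follows from Floquet theory. Interior estimates give the second line.

For $h\in\cJ$, let $h_N$ be its component in $E_N$. For large $N$, $h_N$ is the orthogonal projection of $h$ to a sum of eigenspaces. Hence, by \eqref{eq-Y}, $\cJ$ consists exactly of the sums $\sum_{N\ge1}h_N$ with $h_N\in E_N$ and
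\begin{equation}\label{eq-growth}
|h_N|_0\le e^{KN}\quad\text{for some $K$ and all $N$}.
\end{equation}
A sequence converges in $\cJ$ if and only if each component converges and \eqref{eq-growth} holds with a common $K$.

We turn to perturbations of $L$. Set
$$\ell=2d+6,\qquad m=3\ell+10,\qquad
\|w\|_T=\sup_{t>T}e^{\delta(t-T)}\|w\|_{C^{m,1/2}([t,t+1]\times\Sigma)}.$$

\begin{definition}
An operator $P$ is a {\it $\kappa$-perturbation on $Z_T$} if $P-L=a^{ij}\nabla^2_{ij}+a^i\nabla_i+a^0$, where the $a^{ij}$ are real scalars and all coefficients have $C^{m-2,1/2}([t,t+1]\times\Sigma)$ norm at most $\kappa e^{-\delta(t-T)}$ for $t>T$.
\end{definition}

Given $T$ and $N\ge0$, we write $s=t-T$, $\nu=N+1$, and $\tau=\tau_N$. Thus $\tau$ and $\nu$ are comparable. Set $S=\tau^{1/4}$ and
$$\psi(s)=\frac1{4(1+s)},\qquad
\omega^\pm(s)=\tau s\pm\tau\big(\psi(\min\{s,S\})-\psi(0)\big).$$
Then
\begin{equation}\label{eq-weights}
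\max\{\tfrac34\tau s,\ \tau s-\tau\}\le\omega^+\le\tau s\le\omega^-\le\min\{\tfrac54\tau s,\ \tau s+\tau\}.
\end{equation}

\begin{lemma}\label{lemma-Carleman}
Let $\sigma=(1+s)^{-3}$, and let $g$ be a $C^2$ metric on $Z_T$ that differs from the product metric by at most $\kappa\sigma$, together with its first derivatives. Let $\omega=\beta s+\tau\psi+\mathrm{const}$, with $\big||\beta|-\tau\big|\le1$. If $\kappa$ is small and $\tau$ is large, then for every compactly supported function $w\in H^2(Z_T)$ and $v=e^\omega w$,
$$\tau^3\int\sigma v^2+\tau\int\sigma|\nabla v|^2\le C\|e^\omega\Delta_gw\|^2.$$
\end{lemma}

\begin{proof}
We compute in the metric $g$, and denote the two terms on the left by $I$ and $J$. We have $\tau/2\le|\omega'|\le2\tau$, $\omega''=\tau\sigma/2$, and $|\omega'''|\le2\tau\sigma$. Moreover,
$$\nabla^2\omega=\omega''ds^2+O(\kappa\tau\sigma),\qquad \Delta\omega=\omega''+O(\kappa\tau\sigma).$$
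Set $B=\Delta v+|\nabla\omega|^2v$ and $D=-2\nabla\omega\cdot\nabla v$. Then $e^\omega\Delta w=B+D-v\Delta\omega$, so
\begin{equation}\label{eq-square}
\|B\|^2+2\int BD\le2\|e^\omega\Delta w\|^2+C\tau^{-1}I.
\end{equation}
Integration by parts gives
\begin{align*}
2\int BD&=4\int\nabla^2\omega(\nabla v,\nabla v)+4\int\nabla^2\omega(\nabla\omega,\nabla\omega)v^2\\
&\quad+2\int\Delta\omega\,\big(|\nabla\omega|^2v^2-|\nabla v|^2\big),
\end{align*}
and, with $\Theta=I+J+\|B\|^2$,
$$\int\omega''\big(|\nabla\omega|^2v^2-|\nabla v|^2\big)=\int\omega''vB+\int v\nabla\omega''\cdot\nabla v=O(\tau^{-1/2}\Theta).$$
The second identity shows that $J\le C(I+\|B\|^2)$. The two identities together show that $2\int BD\ge cI-C(\kappa+\tau^{-1/2})\Theta$. Now \eqref{eq-square} yields $\Theta\le C\|e^\omega\Delta w\|^2$.
\end{proof}

The Carleman estimate absorbs the lower order terms of $L$ only on a bounded range of $s$. Beyond that range the perturbation is very small, and we use Lemma \ref{lemma-model} instead.

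\begin{proposition}\label{prop-apriori}
If $\kappa$ is small, the following holds for all $N\ge0$ and every $\kappa$-perturbation $P$ on $Z_T$. Let $w\in H^2_{\rm loc}(Z_T)$ vanish for small $s$. Then
\begin{align*}
\|e^{\omega^+}w\|&\le C\nu^{d+4}\|e^{\omega^+}Pw\|&&\text{if }e^{\tau s}w\in L^2,\\
\|e^{-\omega^-}w\|&\le C\nu^{d+4}\|e^{-\omega^-}P^*w\|&&\text{if $w$ has compact support}.
\end{align*}
\end{proposition}

\begin{proof}
We treat both cases together. In the second case, read the lower signs, and read $P^*$ and $L^*$ for $P$ and $L$. Up to an additive constant, the weight is
$$\varphi=\pm\tau s+\tau\big(\psi(\min\{s,S\})-\psi(S)\big).$$
Note that $\varphi\ge\pm\tau s$, with equality for $s\ge S$. We may assume that $F=\|e^\varphi Pw\|$ is finite. For a weight $\omega(s)$ with $|\omega'|\le C\nu$, interior estimates on balls of radius $1/\nu$ give
\begin{equation}\label{eq-H2}
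\|w\|_{\omega,2}:=\sum_{j\le2}\|e^\omega\nabla^jw\|\le C\nu^2\|e^\omega w\|+C\|e^\omega Pw\|.
\end{equation}
Hence $M=\|w\|_{\pm\tau s,2}$ is finite. By \eqref{eq-tau}, or its dual, and \eqref{eq-H2} for $L$,
\begin{equation}\label{eq-M}
M\le C\nu^{d+2}\|e^{\pm\tau s}Lw\|\le C\nu^{d+2}\big(F+\kappa\|w\|_{\varphi-\delta s,2}\big).
\end{equation}

Assume first that $N$ is large. Embed the bundle isometrically in a trivial bundle. Since the $a^{ij}$ are scalars, $|Pw-\Delta_gw|\le C(|w|+|\nabla w|)$, where $\Delta_g$ acts on components and $g$ is as in Lemma \ref{lemma-Carleman}, with $C\kappa$ in place of $\kappa$. For $s\le S+1$, we have $\tau\sigma\ge c\tau^{1/4}$. So Lemma \ref{lemma-Carleman} absorbs the lower order terms for sections supported there.

Let $\chi$ be a cutoff with $\chi=1$ for $s\le S$ and $\chi=0$ for $s\ge S+1$. For $a\in\{0,\delta\}$, take $\omega=\pm\tau s-as+\tau(\psi-\psi(S))$. We get $\|e^\omega\chi w\|\le\|e^\omega P(\chi w)\|$. Now $\omega=\varphi-as$ for $s\le S$, and $\omega\le\pm\tau s-aS$ for $s\ge S$. Therefore
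\begin{equation}\label{eq-inner}
\|e^{\varphi-as}w\|\le C(F+e^{-aS}M).
\end{equation}
With $a=\delta$, \eqref{eq-H2}--\eqref{eq-inner} give $M\le C\nu^{d+4}(F+e^{-\delta S}M)$. As $S=\tau^{1/4}$, we obtain $M\le C\nu^{d+4}F$ for $N\ge N_*$, where $N_*$ does not depend on the small constant $\kappa$. Then \eqref{eq-inner} with $a=0$ is the desired estimate.

For $N<N_*$, $\varphi\mp\tau s$ is bounded, and \eqref{eq-M} gives $M\le C(F+\kappa M)$. It suffices to decrease $\kappa$.
\end{proof}

For the nonlinear problem, we need H\"older norms. For $j\ge0$, let $\langle w\rangle_{k,j}$ be the $C^{k,1/2}$ norm of $w$ on the slab $\{j/\nu\le s\le(j+2)/\nu\}$, computed after lengths are multiplied by $\nu$. Thus each derivative carries a factor $\nu^{-1}$. Set
$$[w]_k^\pm=\Big(\sum_{j\ge0}e^{2\omega^\pm(j/\nu)}\langle w\rangle_{k,j}^2\Big)^{1/2}.$$
Since $\omega^-\ge\delta s$, we have
\begin{equation}\label{eq-compare}
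\|w\|_T\le C\nu^{m+1}[w]_m^- .
\end{equation}

\begin{proposition}\label{prop-linear}
If $\kappa$ is small, the following holds for all $N\ge0$ and every $\kappa$-perturbation $P$ on $Z_T$.
\begin{itemize}
\item[(i)] If $Pw=0$, $\|w\|_T<\infty$, and $e^{\tau s}w\in L^2(Z_T)$, then $[w]_m^+\le C\nu^\ell\langle w\rangle_{m,0}$.
\item[(ii)] $P$ has a linear right inverse $G$ with $[Gf]_m^-\le C\nu^\ell[f]_{m-2}^-$.
\end{itemize}
\end{proposition}

\begin{proof}
We use Schauder estimates on balls of radius comparable to $1/\nu$. On such balls the weights vary by a bounded factor, and the rescaled operators are uniformly controlled. Passing from $L^2$ norms to the rescaled H\"older norms costs a factor $C\nu^{(d+1)/2}\le C\nu^d$.

For (i), apply Proposition \ref{prop-apriori} to $\chi w$, where $\chi$ rises from $0$ to $1$ on $1/(4\nu)\le s\le1/(2\nu)$. This gives $\|e^{\omega^+}w\|\le C\nu^{d+6}\langle w\rangle_{m,0}$. Then use Schauder estimates on the slabs with $j\ge1$.

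For (ii), extend $f$ and the coefficients of $P-L$ to $Z_{T-1/\nu}$ by a reflection of finite order. Their norms increase by a bounded factor, and the weights based at $T$ and at $T-1/\nu$ differ by a bounded amount. For compactly supported smooth $w$, Proposition \ref{prop-apriori} gives
$$\Big|\int f\cdot w\Big|\le C\nu^{d+4}\|e^{\omega^-}f\|\,\|e^{-\omega^-}P^*w\|.$$
By the Riesz representation theorem, $Pv=f$ has a weak solution on $Z_{T-1/\nu}$ with $\|e^{\omega^-}v\|\le C\nu^{d+4}\|e^{\omega^-}f\|$. Let $Gf$ be the solution of least weighted norm, which is linear in $f$. Interior regularity and Schauder estimates now apply on every slab with $j\ge0$.
\end{proof}

We stress that the exponent $\ell$ does not depend on $m$. This is used in Lemma \ref{lemma-convex}.

\section{Approximate Solutions}\label{sec-approximate}

In this section, we study the solutions of \eqref{eq-main} that agree up to a given order, and we keep track of their domains.

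Fix $\kappa$ as in Proposition \ref{prop-linear}. By (H1) and (H2), there are $\epsilon>0$ and $T_*\ge0$ such that the linearization $P_v$ of $\cF$ at $v$ is a $\kappa$-perturbation on $Z_T$ whenever $T\ge T_*$ and $\|v\|_T\le4\epsilon$. From now on, $T\ge T_*$. For any $v$ and $v'$ in this ball, averaging gives
$$\cF(v)-\cF(v')=P(v-v')$$
for a $\kappa$-perturbation $P$. Set $Q_v(w)=\cF(v+w)-\cF(v)-P_vw$. If $v$, $v+w$, and $v+w'$ lie in the ball, Taylor's formula gives
\begin{equation}\label{eq-Q}
\langle Q_v(w)-Q_v(w')\rangle_{m-2,j}\le C\nu^4\big(\langle w\rangle_{m,j}+\langle w'\rangle_{m,j}\big)\langle w-w'\rangle_{m,j}.
\end{equation}

Let $\cS_T$ be the set of solutions on $Z_T$ with $\|u\|_T\le\epsilon$. They are smooth, and we also regard them as elements of $\cS$. Since $\|u\|_{T+\eta}\le e^{-\delta\eta}\|u\|_T$, the sets $\cS_T$ increase with $T$, and
\begin{equation}\label{eq-shift}
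\cF(u)=0\ \text{ and }\ \|u\|_T\le\epsilon(1+\delta\eta)\quad\Longrightarrow\quad u\in\cS_{T+\eta}.
\end{equation}

\begin{lemma}\label{lemma-compact}
{\rm(i)} Every $u\in\cS$ is $O(e^{-\beta t})$ for each $\beta<2\delta$. Every convergent sequence in $\cS$, and in particular every element of $\cS$, lies in some $\cS_T$.

{\rm(ii)} If $u_i\in\cS_{T_i}$ and $T_i\to T$, then a subsequence converges locally smoothly on $Z_T$ to some $u\in\cS_T$, and $\|u_i-u\|_{T+2}\to0$ along it.
\end{lemma}

\begin{proof}
Suppose $\sum_{j\le3}|\nabla^ju|=O(e^{-\gamma t})$ with $0<\gamma\le\delta$. Differentiating the equation and using Schauder estimates, we get the same decay for all derivatives. By (H1), $Lu=O(e^{-2\gamma t})$. Apply Lemma \ref{lemma-model} to a cutoff of $u$. As $(0,2\delta]$ contains no rate, $u$ and all its derivatives are $O(e^{-\beta t})$ for each $\beta<2\gamma$. Finitely many such steps reach every $\beta<2\delta$, with uniform constants. This proves (i). It also gives $|\nabla^ju|\le C_je^{-\tau_0s}$ for $u\in\cS_T$ and $s\ge1$. Since $\tau_0>\delta$, (ii) follows from interior estimates and the Arzel\`a--Ascoli theorem.
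\end{proof}

\begin{lemma}\label{lemma-correct}
There is $c_0>0$ with the following property. Let $N\ge0$, $\|v\|_T\le2\epsilon$, and $\eta=\nu^{m+\ell+1}[\cF(v)]^-_{m-2}\le c_0$. Then there is a solution $u$ on $Z_T$ with $e^{\tau_Nt}(u-v)\in L^2(Z_T)$ and $\|u-v\|_T\le C\eta$.
\end{lemma}

\begin{proof}
Let $G$ be the right inverse of $P_v$, and let $C'\nu^\ell$ be its bound in Proposition \ref{prop-linear}. Consider the map $w\mapsto-G(\cF(v)+Q_v(w))$ on the ball $[w]^-_m\le2C'\nu^{-m-1}\eta$. There $\|w\|_T\le C\eta\le\epsilon$ by \eqref{eq-compare}. By \eqref{eq-Q}, the Lipschitz constant of the map is at most $C\nu^{\ell+3-m}\eta\le1/2$. So it has a fixed point $w$, and we set $u=v+w$.
\end{proof}

Taking $v=0$, $N=0$, and $T$ large, we see that $\cS\ne\emptyset$. We increase $T_*$ so that $\cS_{T_*}\ne\emptyset$.

\begin{definition}
For $u,u'\in\cS$, write $u\sim_Nu'$ if $e^{\tau_Nt}(u'-u)$ is square integrable near $t=\infty$. For $N\ge1$ and $Y\in E_N$, let $\cC_N(u,Y)$ be the set of $u'\in\cS$ such that $e^{\tau_Nt}(u'-u-Y)$ is square integrable near $t=\infty$.
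\end{definition}

By Lemma \ref{lemma-compact}, any two elements of $\cS$ are related by $\sim_0$. The next result is a version of the Schwarz lemma.

\begin{lemma}\label{lemma-Schwarz}
If $u,u'\in\cS_T$ and $u\sim_Nu'$, then $[u-u']^+_m\le C\nu^{\ell+1-m}$. In particular, $u=u'$ on $Z_T$ if $u\sim_Nu'$ for all $N$.
\end{lemma}

\begin{proof}
Set $w=u-u'$. Proposition \ref{prop-linear}(i) gives $[w]_m^+\le C\nu^\ell$, so we may assume that $N$ is large. Let $s_0=\nu^{-1+1/m}$. By \eqref{eq-weights}, for $j\le m$,
$$|\nabla^jw|\le C\nu^{m+\ell}e^{-3\tau s_0/4}\le C\nu^{-m}\quad\text{at }s=s_0.$$
Since $\|w\|_T\le2\epsilon$, Taylor's formula in $s$ gives $|\nabla^jw|\le Cs_0^{m-j}$ for $s\le s_0$. Hence $\langle w\rangle_{m,0}\le C\nu^{-m}(\nu s_0)^m=C\nu^{1-m}$. Apply Proposition \ref{prop-linear}(i) once more.
\end{proof}

\begin{lemma}\label{lemma-next}
There is $C_1$ such that the following holds for $N\ge1$ and $u\in\cS_T$.
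\begin{itemize}
\item[(i)] If $u'\in\cS_T$ and $u'\sim_{N-1}u$, then $u'\in\cC_N(u,Y)$ for a unique $Y\in E_N$, and
$$|Y|_T+\|e^{\tau_Ns}(u'-u-Y)\|_{L^2(Z_T)}\le e^{C_1N}.$$
\item[(ii)] If $Y\in E_N$ and $|Y|_T\le e^{-C_1N}$, then $\cC_N(u,Y)$ meets $\cS_{T+N^{-2}}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Set $w=u'-u$, so that $Pw=0$ for a $\kappa$-perturbation $P$. By Lemma \ref{lemma-Schwarz} and \eqref{eq-weights}, $\|e^{\tau_{N-1}s}\nabla^jw\|\le e^{CN}$ for $j\le2$. Let $\chi$ rise from $0$ to $1$ on $1/2\le s\le1$, and set
$$f=L(\chi w)=\chi(L-P)w+[L,\chi]w.$$
As $\tau_N<\tau_{N-1}+\delta$, we have $\|e^{\tau_Ns}f\|\le e^{CN}$. By Lemma \ref{lemma-model}, $\chi w=G_{\tau_{N-1}}f=Y+G_{\tau_N}f$ with $Y\in E_N$. The estimate follows from \eqref{eq-tau}, and the uniqueness from \eqref{eq-Y}.

(ii) By \eqref{eq-Y}, $\|Y\|_T\le e^{CN}|Y|_T\le\epsilon$ if $C_1$ is large. Then $\cF(u+Y)=(P-L)Y$ for a $\kappa$-perturbation $P$. By \eqref{eq-tau}, \eqref{eq-Y}, and \eqref{eq-weights}, $[\cF(u+Y)]^-_{m-2}\le e^{CN}|Y|_T$. Lemma \ref{lemma-correct} gives $u'\in\cC_N(u,Y)$ with $\|u'\|_T\le\epsilon+e^{CN}|Y|_T$. For $C_1$ large, \eqref{eq-shift} finishes the proof.
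\end{proof}

Since $|Y|_T\to0$ as $T\to\infty$, no $\cC_N(u,Y)$ is empty. Thus $Y\mapsto\cC_N(u,Y)$ is a bijection from $E_N$ onto the set of $\sim_N$-classes contained in the $\sim_{N-1}$-class of $u$.

We now come to the key lemma.

\begin{lemma}\label{lemma-convex}
There is $N_0$ such that the following holds for $N\ge N_0$ and $u\in\cS$. If each of $\cC_N(u,Y_1),\dots,\cC_N(u,Y_r)$ meets $\cS_T$, and $Y$ is a convex combination of $Y_1,\dots,Y_r$, then $\cC_N(u,Y)$ meets $\cS_{T+N^{-2}}$.
\end{lemma}

\begin{proof}
Write $Y=\sum c_iY_i$ with $c_i\ge0$ and $\sum c_i=1$. Take $u_i\in\cC_N(u,Y_i)\cap\cS_T$ and set $v=\sum c_iu_i$. Then $\|v\|_T\le\epsilon$, and $e^{\tau_Nt}(v-u-Y)$ is square integrable near infinity. We average the identities $0=\cF(v)+P_v(u_i-v)+Q_v(u_i-v)$. The linear terms cancel, and
$$\cF(v)=-\sum c_iQ_v(u_i-v).$$

The $u_i$ are related by $\sim_{N-1}$, and the rescaled norms for $N-1$ and $N$ are locally equivalent. So Lemma \ref{lemma-Schwarz} and \eqref{eq-weights} give
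$$\langle u_i-v\rangle_{m,j}\le C\nu^{\ell+1-m}e^{-\frac34\tau_{N-1}j/\nu}.$$
For large $N$, $\frac32\tau_{N-1}-\frac54\tau_N\ge\frac18\tau_N$. Hence \eqref{eq-Q} and \eqref{eq-weights} yield
$$[\cF(v)]^-_{m-2}\le C\nu^{2\ell+6-2m}.$$
Lemma \ref{lemma-correct} applies with $\eta\le C\nu^{3\ell+7-m}=C\nu^{-3}$. It gives $u'\in\cC_N(u,Y)$ with $\|u'\|_T\le\epsilon+C\nu^{-3}$. By \eqref{eq-shift}, $u'\in\cS_{T+N^{-2}}$ if $N$ is large.
\end{proof}

\section{The Free Data}\label{sec-data}

In this section, we attach a Jacobi field to each solution and prove Theorem \ref{thrm-main}.

For $N\ge1$, $u\in\cS$, and $Y\in E_N$, set
$$T_N(u,Y)=\inf\{T\ge T_*:\ \cC_N(u,Y)\cap\cS_T\ne\emptyset\}.$$
We also write $T_N(u)=T_N(u,0)$ and $T_0(u)=T_*$. Thus $T_N(u)$ describes the largest domain on which the asymptotics of $u$ up to the order $\tau_N$ is realized by a small solution.

\begin{lemma}\label{lemma-continuous}
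If $u_i\to u$ in $\cS$ and $Y_i\to Y$ in $E_N$, then $T_N(u_i,Y_i)\to T_N(u,Y)$.
\end{lemma}

\begin{proof}
Take $T>T_N(u,Y)$ and $\tilde u\in\cC_N(u,Y)\cap\cS_T$. By Lemma \ref{lemma-compact}, there is $T'\ge T$ with $u_i,u\in\cS_{T'}$ and $\|u_i-u\|_{T'}\to0$. Let $\chi$ rise from $0$ to $1$ on $[T'+1,T'+2]$, and set
$$v_i=\tilde u+\chi\,(u_i-u+Y_i-Y).$$
Then $\|v_i-\tilde u\|_T\to0$, so $\cF(v_i)\to0$ in $C^{m-2,1/2}$ on bounded intervals of $t$. For $t\ge T'+2$, we write
$$\cF(\tilde u+u_i-u)=\cF(\tilde u+u_i-u)-\cF(\tilde u)-\cF(u_i)+\cF(u).$$
On unit slabs, the $C^{m-2,1/2}$ norm of this second difference is bounded by $C$ times the product of the $C^{m,1/2}$ norms of $\tilde u-u$ and $u_i-u$. By Lemma \ref{lemma-Schwarz}, it is $o(1)e^{-(\tau_{N-1}+\delta)t}$ as $i\to\infty$. Adding $Y_i-Y$ changes $\cF$ by a term $(P-L)(Y_i-Y)$, which has the same bound.

Hence $[\cF(v_i)]^-_{m-2}\to0$. Lemma \ref{lemma-correct} gives solutions in $\cC_N(u_i,Y_i)$ with $\|\cdot\|_T\le\epsilon+o(1)$. By \eqref{eq-shift}, $\limsup T_N(u_i,Y_i)\le T_N(u,Y)$.

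Conversely, pass to a subsequence and take $\tilde u_i\in\cC_N(u_i,Y_i)\cap\cS_{T_i}$, where $T_i$ tends to $T''=\liminf T_N(u_i,Y_i)$. By Lemma \ref{lemma-compact}, we may assume $\tilde u_i\to\tilde u\in\cS_{T''}$. By Lemma \ref{lemma-next}(i), the functions $e^{\tau_Nt}(\tilde u_i-u_i-Y_i)$ are bounded in $L^2$ on a fixed half cylinder. Fatou's lemma gives $\tilde u\in\cC_N(u,Y)$, so $T_N(u,Y)\le T''$.
\end{proof}

For $u\in\cS$, define a function on $E_N$ by
$$W_u(Y)=\max\{T_{N-1}(u)+N^{-2}-T_N(u,Y),\,0\}.$$
It is continuous by Lemma \ref{lemma-continuous}. It is not identically zero, since the classes $\cC_N(u,Y)$ cover the $\sim_{N-1}$-class of $u$. If $u\in\cS_T$ and $W_u(Y)>0$, then $\cC_N(u,Y)$ meets $\cS_{T+1}$. By Lemma \ref{lemma-next}(i),
\begin{equation}\label{eq-support}
|Y|_{T+1}\le e^{C_1N}.
\end{equation}

\begin{definition}
The $N$-th {\it free datum} of $u\in\cS$ is
$$X_N(u)=-\frac{\int_{E_N}Y\,W_u(Y)\,dY}{\int_{E_N}W_u(Y)\,dY}\in E_N,$$
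where $dY$ is a Lebesgue measure. If $E_N=\{0\}$, we set $X_N(u)=0$.
\end{definition}

\begin{proposition}\label{prop-data}
The maps $X_N$ have the following properties.
\begin{itemize}
\item[(a)] If $u'\in\cC_N(u,Y)$, then $X_N(u')=X_N(u)+Y$.
\item[(b)] If $u\in\cS_T$, then $|X_N(u)|_{T+1}\le e^{C_1N}$.
\item[(c)] If $u_i\to u$, then $X_N(u_i)\to X_N(u)$.
\item[(d)] If $N\ge N_0$ and $|X_N(u)|_t\le e^{-C_1N}$ for all $t\ge T$, then
$$T_N(u)\le\max\{T_{N-1}(u),T\}+3N^{-2}.$$
\end{itemize}
\end{proposition}

\begin{proof}
In (a), we have $T_{N-1}(u')=T_{N-1}(u)$ and $\cC_N(u',Y')=\cC_N(u,Y+Y')$. So $W_{u'}=W_u(\cdot+Y)$, and (a) follows. Part (b) follows from \eqref{eq-support}. Part (c) follows from Lemma \ref{lemma-continuous}, \eqref{eq-support}, and dominated convergence.

For (d), the barycenter $-X_N(u)$ lies in the convex hull of the open set $\{W_u>0\}$. For $Y$ in this set, $\cC_N(u,Y)$ meets $\cS_{T_{N-1}(u)+N^{-2}}$. By Lemma \ref{lemma-convex}, there is
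$$u'\in\cC_N(u,-X_N(u))\cap\cS_{T'},\qquad T'=\max\{T_{N-1}(u),T\}+2N^{-2}.$$
The $\sim_N$-class of $u$ is $\cC_N(u',X_N(u))$. By Lemma \ref{lemma-next}(ii), it meets $\cS_{T'+N^{-2}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm-main}]
We divide the argument into three steps.

{\it Step 1. The map $X=\sum_NX_N$ is a continuous injection from $\cS$ to $\cJ$.}
By (b) and \eqref{eq-Y}, the sequence $X_N(u)$ satisfies \eqref{eq-growth}, with a common $K$ for all $u\in\cS_T$. So $X(u)\in\cJ$. By (c) and Lemma \ref{lemma-compact}, $X$ takes convergent sequences to convergent sequences. By (a) and induction,
\begin{equation}\label{eq-triangular}
u\sim_Nu'\quad\Longleftrightarrow\quad X_k(u)=X_k(u')\ \text{ for all }k\le N.
\end{equation}
Hence $X$ is injective, by Lemma \ref{lemma-Schwarz}.

{\it Step 2. If $h$ satisfies \eqref{eq-growth}, then $h=X(u)$ for some $u\in\cS_T$, where $T$ depends only on $K$.}
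By \eqref{eq-Y}, there is $T_K\ge T_*$ such that $|h_N|_t\le e^{-C_1N}$ for all $N$ and $t\ge T_K$. Start with any $u_0\in\cS_{T_*}$ and choose successively
$$u_N\in\cC_N\big(u_{N-1},\,h_N-X_N(u_{N-1})\big).$$
Within this class, we take $u_N\in\cS_{T_N(u_N)+1}$. By (a) and \eqref{eq-triangular}, $X_k(u_N)=h_k$ for $k\le N$.

For the finitely many $N\le N_0$, induction with (b) and Lemma \ref{lemma-next}(ii) bounds $T_N(u_N)$ in terms of $K$. For $N>N_0$, we have $T_{N-1}(u_N)=T_{N-1}(u_{N-1})$, so (d) gives
$$T_N(u_N)\le\max\{T_{N-1}(u_{N-1}),T_K\}+3N^{-2}.$$
Since $\sum N^{-2}<\infty$, all $u_N$ lie in one $\cS_T$, with $T$ depending only on $K$. A subsequence converges to some $u\in\cS_T$, and $X(u)=h$ by (c).

Thus $X$ is a bijection. Moreover, $X^{-1}$ maps a convergent sequence into a single $\cS_T$. By Lemma \ref{lemma-compact}(ii) and Step 1, the image sequence converges to the image of the limit.

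{\it Step 3. The map $\Psi(h)=X^{-1}(h+X(u_*))$ satisfies {\rm(1)--(3)}.}
We have already proved (3). For (1), take $N$ with $\tau_{N-1}<\rho<\tau_N$, and set $w=\Psi(h)-\Psi(h')$ and $Y=h_N-h_N'$. By \eqref{eq-triangular} and (a), $e^{\tau_Nt}(w-Y)$ is square integrable near infinity. Also $P(w-Y)=(L-P)Y=O(e^{-\tau_Nt})$ for a $\kappa$-perturbation $P$. Interior estimates give $w-Y=O(e^{-\tau_Nt})$. Since $h-h'-Y=O(e^{-\tau_Nt})$, (1) holds with $\rho'=\tau_N$.

For (2), Step 2 shows that $\Psi(h)$ and all $\Psi(h_{\le\mu})$ lie in one $\cS_T$. Let $\mu$ be large, and take $N$ with $\tau_{N-1}\le\mu<\tau_N$. Let $Y$ be the part of $h_N$ with rates above $\mu$. Then $\Psi(h)\in\cC_N(\Psi(h_{\le\mu}),Y)$, and $|Y|_t\le Ce^{-\mu s}|Y|_T$ by \eqref{eq-Floquet}. By Lemma \ref{lemma-next}(i), the difference $w=\Psi(h)-\Psi(h_{\le\mu})$ satisfies $|w|_t\le Ce^{C_1N-\mu s}$. Interior estimates give $|w|\le Ce^{CN-\mu s}$ for $s\ge1$. As $N\le C\mu$, (2) holds after we increase $T$ by a constant.
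\end{proof}

\section{Applications}\label{sec-applications}

In this section, we verify (H1) and (H2) for the geometric equations.

\begin{proof}[Proof of Theorem \ref{thrm-minimal}]
Write $U=|x|u(t,\theta)$, where $u$ is a section of the normal bundle of $\Sigma$ in $\mathbb S^{n-1}$. Let $\mathbf H$ be the mean curvature vector of the graph with respect to $g$, and let $\pi$ be the $g$-orthogonal projection from the normal space of $\mathbf C$ to that of the graph. For large $t$ and small $(u,\nabla u)$, $\pi$ is invertible. Set $\cF(u)=|x|\pi^{-1}\mathbf H$.

In local coordinates on $\mathbf C$, $\mathbf H$ equals $\pi(\bar g^{ij}\nabla^2_{ij}U)$ plus terms with at most one derivative of $U$, where $\bar g$ is the induced metric of the graph. This proves (H2).

After a dilation by $e^t$, the ambient metric becomes $g_{ij}(e^{-t}\,\cdot)$. So $\cF(u)$ is a smooth function of $(e^{-t},\theta,u,\nabla u,\nabla^2u)$ up to $e^{-t}=0$, where it is the Euclidean operator. The latter vanishes at $u=0$, and its linearization there is
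$$L=\partial_{tt}-(d+1)\partial_t+J_\Sigma .$$
Here $J_\Sigma$ is the Jacobi operator of $\Sigma$ in the sphere, which is $-\nabla^*\nabla$ plus a symmetric term of order zero. The equation $Lh=0$ says that $|x|h$ is a Jacobi field on $\mathbf C$. Hence (H1) holds with $\delta_0=1$, and Theorem \ref{thrm-main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm-Yamabe}]
Set $|x|^{\frac{n-2}2}U=\xi(t)+u$. In normal coordinates, the coefficients of $|x|^2(\Delta_g-\Delta)$, written in $(t,\theta)$, are $O(e^{-2t})$ with all derivatives. So \eqref{eq-Yamabe} takes the form \eqref{eq-main}, with $\delta_0=2$ and
$$L=\partial_{tt}+\Delta_\theta-\tfrac14(n-2)^2+\tfrac14n(n+2)\xi^{\frac4{n-2}}.$$
By interior estimates, \eqref{eq-asymptotic-Fowler} is equivalent to $u\in\cS$.

We recall the following facts from \cite[Section 2]{HLL} and \cite[Section 2]{HHW}. On the constants, $L$ has only the rate $0$. On the spherical harmonics of degree $k\ge1$, it has the rates $\pm\rho_k$, with $1=\rho_1<\rho_2<\cdots$. The decaying solution is $e^{-\rho_kt}p_k(t)$, where $p_k$ is positive and periodic. We normalize $p_k(0)=1$.

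By \eqref{eq-Floquet}, $\rho_k=k+O(1)$ and $C^{-1}\le p_k\le C$. Let $\phi_k$ be spherical harmonics of degree $k$. By \eqref{eq-growth}, the map
$$\sum_{k\ge1}|x|^k\phi_k(\theta)\longmapsto\sum_{k\ge1}e^{-\rho_kt}p_k(t)\phi_k(\theta)$$
identifies the germs of harmonic functions vanishing at $0$ with $\cJ$, since convergence on either side means that $\|\phi_k\|\le C^k$ for some $C$. Now apply Theorem \ref{thrm-main}.
\end{proof}

Theorem \ref{thrm-main} also covers the ends of properly embedded surfaces of finite topology and nonzero constant mean curvature in $\R^3$. By \cite{KKS}, each end is an exponentially decaying normal graph over a Delaunay surface. In conformal coordinates, and after multiplication by the conformal factor, the equation for the graph has the form \eqref{eq-main} with $L=\partial_{tt}+\partial_{\theta\theta}+q(t)$.

\section{Divergence of the Expansions}\label{sec-divergence}

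In this section, we prove Theorem \ref{thrm-divergence}. The use of Baire category to produce small divisors goes back to the center problem \cite{Cremer}. Theorem \ref{thrm-main} is needed to show that the divergent series belong to actual solutions.

Set $\gamma=2/(p+1)\in(1/2,1)$. Then \eqref{eq-MEMS} becomes
$$Lu:=u_{tt}-2\gamma u_t+u_{\theta\theta}+2\gamma u=\sum_{r\ge2}f_ru^r,\qquad f_r=\gamma^2\binom{-p}r\neq0.$$
The operator $L$ multiplies $e^{-\mu t+il\theta}$ by
$$D(\mu,l)=(\mu+\gamma)^2-l^2+2\gamma-\gamma^2.$$
The positive rates are
$$\rho_k=\sqrt{k^2-1+(1-\gamma)^2}-\gamma,\qquad |k|\ge2.$$
As analytic functions of $\gamma$, the rates $\rho_2,\rho_3,\dots$ have distinct branch points. Hence they are linearly independent over $\mathbb Q$ for $\gamma$ outside a countable set $\Gamma$.

Let $\alpha$ denote a nonzero multi-index with finitely many nonzero entries $\alpha_k$, $|k|\ge2$, and let $e_k$ be the unit multi-indices. Set
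$$\mu_\alpha=\sum\alpha_k\rho_k,\qquad l_\alpha=\sum\alpha_kk,\qquad D_\alpha=D(\mu_\alpha,l_\alpha).$$
For $\gamma\notin\Gamma$ and $|\alpha|\ge2$, we have $D_\alpha\ne0$. Define $c_{e_k}=1$ and
\begin{equation}\label{eq-recursion}
D_\alpha c_\alpha=\sum_{r\ge2}f_r\sum_{\beta_1+\dots+\beta_r=\alpha}c_{\beta_1}\cdots c_{\beta_r}\quad\text{for }|\alpha|\ge2.
\end{equation}

For $\gamma\notin\Gamma$, every $u\in\cS$ has an asymptotic expansion
\begin{equation}\label{eq-expansion}
u\sim\sum_\alpha c_\alpha\zeta^\alpha e^{-\mu_\alpha t+il_\alpha\theta},
\end{equation}
with unique complex numbers $\zeta_k=\overline{\zeta_{-k}}$. Indeed, suppose that it holds up to an error $O(e^{-\beta t})$. Then the right-hand side of the equation is known up to $O(e^{-(\beta+\delta)t})$. Subtract the particular solutions given by \eqref{eq-recursion} and apply Lemma \ref{lemma-model}. This produces the next coefficients $\zeta_k$ and improves the exponent of the error by at least $\delta/2$.

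\begin{lemma}\label{lemma-Baire}
For $M\ge2$, let $O_M$ be the set of $\gamma\in(1/2,1)$ with the following property. There are integers $j>k>M$ and $n\ge1$ such that, for $\alpha=ne_j+e_{-k}$, all divisors used to define $c_\alpha$ are nonzero and $|c_\alpha|>\exp(\mu_\alpha^2)$. Then $O_M$ is open and dense.
\end{lemma}

\begin{proof}
Openness is clear. Let $I$ be an open subinterval of $(1/2,1)$. For $a\ge1$, set
$$g_a(\gamma)=k+\rho_k-(a-1)\gamma=2k-a\gamma+O(1/k).$$
This function is strictly decreasing in $\gamma$. Fix a large $k>M$ and an integer $n$ such that $g_n$ has a zero $\gamma_*\in I$. For $a<n$, we have $g_a(\gamma_*)=(n-a)\gamma_*>1/2$. Choose a closed interval $I'\subset I$, with $\gamma_*$ in its interior, on which $g_a\ge1/4$ for all $a<n$.

As $j\to\infty$, $\rho_j=j-\gamma+O(1/j)$. Hence, uniformly on $I'$ and for $1\le a\le n$,
$$D_{ae_j}=-2a(a-1)\gamma j+O(1),\qquad D_{ae_j+e_{-k}}=2aj\,g_a+O(1).$$
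So $|D_\beta|\ge cj$ for all $\beta\le\alpha$ with $\beta\ne\alpha$ and $|\beta|\ge2$. By induction in \eqref{eq-recursion}, $c_\beta=O(1/j)$ for these $\beta$. The right-hand side of \eqref{eq-recursion} for $\alpha$ is therefore $(n+1)f_{n+1}+O(1/j)$. For a fixed large $j$, it is bounded away from zero on $I'$. On the other hand, $D_\alpha$ has opposite signs at the two ends of $I'$, so it takes arbitrarily small nonzero values. Hence $O_M$ meets $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm-divergence}]
Let $\gamma$ lie in the residual set $\bigcap_MO_M\setminus\Gamma$. Write $h\in\cJ$ as $\sum_{|k|\ge2}\eta_ke^{-\rho_kt+ik\theta}$ with $\eta_{-k}=\overline{\eta_k}$, and let $\zeta_k$ be the coefficients of $\Psi(h)$ in \eqref{eq-expansion}. By Theorem \ref{thrm-main}(1), $\zeta_k-\eta_k$ depends only on $\eta_2,\dots,\eta_{k-1}$, for each $k\ge2$.

Given $h$ and $M$, we add $0$ or $2$ to each $\eta_k$ with $k>M$, in increasing order of $k$, so that $|\zeta_k|\ge1$ for all $k>M$. This defines $h^M\in\cJ$, and $h^M\to h$ as $M\to\infty$. By Theorem \ref{thrm-main}(3), $\Psi(h^M)\to\Psi(h)$.

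Fix $M$, and take $\alpha=ne_j+e_{-k}$ as in Lemma \ref{lemma-Baire}, with $k>M$ as large as we wish. Since the rates are independent over $\mathbb Q$, any $\beta$ with $\mu_\beta=\mu_\alpha$ consists of $n$ entries $\pm j$ and one entry $\pm k$. As $j>k$, only $\beta=\alpha$ also has $l_\beta=l_\alpha$. So the coefficient $P(\theta)$ of $|x|^{\mu_\alpha}$ in the expansion of $\Psi(h^M)$ has the Fourier coefficient $c_\alpha\zeta_j^n\overline{\zeta_k}$. Therefore $\max|P|\ge\exp(\mu_\alpha^2)$. Since $\mu_\alpha$ can be arbitrarily large, the theorem follows.
\end{proof}

The same argument shows that the series \eqref{eq-expansion} diverges when all $\zeta_k=1$, although these data come from a harmonic function in the unit disc. Thus the direct analogue of Theorem A fails for \eqref{eq-MEMS}, while Theorem \ref{thrm-main} holds.

\end{document}
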